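\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\pa}{\partial}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Enhanced dissipation for the quasi-geostrophic equation]{A short proof of enhanced dissipation for the linearized quasi-geostrophic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Zhao showed that the critical quasi-geostrophic equation, linearized at $e^{-\nu t}\sin y$, damps the $x$-dependent part of a perturbation at the rate $\nu^{3/5}$. We give a short, self-contained proof. It corrects a conserved quantity of the inviscid flow by one bounded multiplier, and recovers the $L^2$ bound by applying the resulting estimate to the adjoint equation as well. The functional contains no derivative of the solution and no time weight. The same argument gives the rate $\nu^{3/(3+4s)}$ for the dissipation $(-\Delta)^s$, $0<s\le1$.
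\end{abstract}

\maketitle

\section{Introduction}

Fix $0<\delta<1$ and let $\mathbb T^2_\delta=(\R/2\pi\delta\Z)\times(\R/2\pi\Z)$. For $\nu>0$ and $0<s\le1$, the dissipative quasi-geostrophic (QG) equation on this torus reads
\[
\pa_t\Theta+u\cdot\nabla\Theta+\nu(-\Delta)^s\Theta=0,\qquad u=(\pa_y,-\pa_x)(-\Delta)^{-\frac12}\Theta .
\]
The value $s=\frac12$ is called critical. One solution is $\Theta=e^{-\nu t}\sin y$, with velocity $(e^{-\nu t}\cos y,0)$. Our subject is the linearization at this solution,
\begin{equation}\label{eq:lin}
\left\{\begin{aligned}
&\pa_t\theta+\nu(-\Delta)^s\theta+e^{-\nu t}\cos y\,\pa_x\big(1-(-\Delta)^{-\frac12}\big)\theta=0,\\
&\theta|_{t=0}=\theta_{in}\in L^2(\mathbb T^2_\delta).
\end{aligned}\right.
\end{equation}
The average of $\theta$ in $x$ solves a fractional heat equation. The rest,
\[
\theta_{\neq}(t,x,y)=\theta(t,x,y)-\frac1{2\pi\delta}\int_0^{2\pi\delta}\theta(t,x',y)\,dx',
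\]
decays much faster than $e^{-\nu t}$ when $\nu$ is small.

\subsection{Historical comments}
For background on the QG equation see \cite{CMT}, and for global regularity in the critical case see \cite{CV,KNV}.

The corresponding question for the Navier--Stokes equations concerns the Kolmogorov flow. Beck and Wayne \cite{BW} obtained the rate $\nu^{1/2}$ for a model without the non-local term, using Villani's hypocoercivity method \cite{Vi}. Lin and Xu \cite{LX} proved enhanced dissipation for the full linearization, without a rate. The rate $\nu^{1/2}$ was then established through resolvent bounds \cite{IMM}, wave operators \cite{WZZ} and hypocoercivity \cite{WZ}. Passive scalars with fractional diffusion were studied by He \cite{He}.

Equation \eqref{eq:lin} was treated by Li and Zhao \cite{LZ}, who built on the method of Wei and Zhang \cite{WZ}. They proved the rate $\nu^{3/5}$ for $s=\frac12$ and the rate $\nu^{3/7}$ for $s=1$. Both are faster than the rates for the model without the non-local term, a model that we do not revisit here. We know of no other proof of these two results.

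\subsection{Main results}
We reprove the main theorem of Li and Zhao \cite[Theorem 1.1]{LZ}, in the following form.

\begin{theorem}[Critical case]\label{thm:cri}
Let $s=\frac12$. There is $c=c(\delta)>0$ such that, for $0<\nu\le1$ and $0\le t\le\nu^{-1}$, the solution of \eqref{eq:lin} satisfies
\[
\|\theta_{\neq}(t)\|_{L^2(\mathbb T^2_\delta)}\le\Big(\frac{2}{1-\delta}\Big)^{\frac12}e^{-c\nu^{3/5}t}\,\|\theta_{in}\|_{L^2(\mathbb T^2_\delta)}.
\]
\end{theorem}

A few more lines cover the other orders of dissipation.

\begin{theorem}[General order]\label{thm:gen}
Let $0<s\le1$. There are $\nu_0,c>0$, depending on $\delta$ and $s$, such that, for $0<\nu\le\nu_0$ and $0\le t\le\nu^{-1}$, the solution of \eqref{eq:lin} satisfies
\[
\|\theta_{\neq}(t)\|_{L^2(\mathbb T^2_\delta)}\le\Big(\frac{2}{1-\delta}\Big)^{\frac12}e^{-c\nu^{3/(3+4s)}t}\,\|\theta_{in}\|_{L^2(\mathbb T^2_\delta)}.
\]
\end{theorem}

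The case $s=1$ is \cite[Theorem 1.3]{LZ}. The exponent for general $s$ is stated there without proof, for the equation with frozen coefficients.

\subsection{Discussion}
The proof in \cite{LZ} uses a functional with four terms, weighted by powers of $t$ and tuned by three constants. A second functional takes over at $t=\nu^{-3/5}$. Ours is also an energy argument, and it keeps two ideas from \cite{LZ,WZ}: the inner product in which the transport term is skew, and a second conserved quantity of the inviscid flow. It differs in three ways.
\begin{itemize}
\item \emph{The transport operator is the real part of a weighted shift $S$.} The identities we need are read off from $S^*S$ and $SS^*$. This replaces Lemmas 3.2 and 3.4 of \cite{LZ}, and a telescoping sum replaces their Lemma 3.3. The tridiagonal form of such problems goes back to Meshalkin and Sinai \cite{MS}. The commutator of the real and imaginary parts of a shift is a familiar tool for Jacobi matrices \cite{Do}.
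\item \emph{The mixed term uses a bounded multiplier in place of $\pa_y$.} The $H^1$ energy then disappears from the functional, and every error is absorbed by a single dissipation term. The multiplier is of the type used by Morawetz \cite{Mo} and, for repulsive potentials, by Lavine \cite{La}. Bounded correctors also appear in the hypocoercivity method of \cite{DMS}.
\item \emph{Duality replaces the time weights.} We prove decay in a norm that is not comparable with the $L^2$ norm uniformly in $\nu$, and pass to $L^2$ without loss through the spectral radius of $U^*U$, where $U$ is the solution operator. This device is classical \cite{Lax}. It was used for hypocoercive Markov semigroups by Deligiannidis, Paulin, Bouchard-C\^ot\'e and Doucet \cite{DPBD}, following \cite{HSV}.
\end{itemize}
None of the cited results is used in the proofs.

Section 2 sets up the shift and the functional. Section 3 contains the energy estimates. Theorem \ref{thm:cri} is proved in Section 4 and Theorem \ref{thm:gen} in Section 5.

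\medskip
\noindent{\bf Notations}: We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and the norm of $\ell^2(\Z)$, and $\|\cdot\|$ also for the operator norm. A real function of $n\in\Z$ is identified with the operator of multiplication by it. The positive constants $c,C$ may change from line to line. They depend only on $\delta$, and in Section 5 also on $s$.

\section{The weighted shift and the functional}

Expand $\theta_{\neq}=\sum\tilde\theta(t,\al,n)e^{i\al x+iny}$, where $n\in\Z$ and $\al\in\delta^{-1}\Z\setminus\{0\}$. Different values of $\al$ do not interact, so we fix one. Set
\[
\la_n=(\al^2+n^2)^{\frac12},\qquad m_n=1-\la_n^{-1},\qquad a_n=(m_nm_{n+1})^{\frac12},
\]
and let $\La$ be multiplication by $\la_n$. Since $|\al|\ge\delta^{-1}>1$, we have
\begin{equation}\label{eq:basic}
1-\delta\le m_n,\,a_n\le1,\qquad|\la_{n\pm1}-\la_n|\le1,\qquad\tfrac12\la_n\le\la_{n\pm1}\le2\la_n .
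\end{equation}
Define the shift $(Sf)_n=a_{n-1}f_{n-1}$ and write $S=H+iP$ with $H$ and $P$ self-adjoint:
\[
(Hf)_n=\tfrac12(a_nf_{n+1}+a_{n-1}f_{n-1}),\qquad(Pf)_n=\tfrac i2(a_nf_{n+1}-a_{n-1}f_{n-1}).
\]
For the unknown $f_n=m_n^{1/2}\,\tilde\theta(t,\al,n)$, equation \eqref{eq:lin} becomes
\begin{equation}\label{eq:f}
\pa_tf+\nu\La^{2s}f+i\gamma(t)Hf=0
\end{equation}
with $\gamma(t)=\al e^{-\nu t}$. From now on $\gamma$ is any continuous real function on an interval $[0,T]$ such that
\begin{equation}\label{eq:gamma}
\tfrac13|\al|\le|\gamma(t)|\le|\al| .
\end{equation}
Its sign $\sigma\in\{\pm1\}$ is constant. The choice $\gamma(t)=\al e^{-\nu t}$ is allowed when $T\le\nu^{-1}$.

The operator $H$ is bounded on each of the spaces $\{f:\La^kf\in\ell^2\}$, $k\geq0$. Hence \eqref{eq:f} is well posed in $\ell^2$ and preserves rapidly decreasing sequences. We compute with such solutions and extend the final bounds by density. For a bounded self-adjoint operator $A$, they satisfy
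\begin{equation}\label{eq:A}
\frac d{dt}\langle Af,f\rangle=\gamma\langle i[H,A]f,f\rangle-2\nu\operatorname{Re}\langle Af,\La^{2s}f\rangle .
\end{equation}

The products $S^*S=H^2+P^2+i[H,P]$ and $SS^*=H^2+P^2-i[H,P]$ are multiplication by $a_n^2$ and by $a_{n-1}^2$. Their sum and difference give
\begin{equation}\label{eq:alg}
1-H^2=P^2+V,\qquad i[H,P]=F,
\end{equation}
where
\[
V_n=1-\tfrac12m_n(m_{n+1}+m_{n-1}),\qquad F_n=\tfrac12m_n(m_{n+1}-m_{n-1}).
\]

\subsection{The functional}
Until the end of Section 4 we take $s=\frac12$ and $0<\nu\le1$. Put
\[
N=\nu^{-\frac25}\ge1,\qquad w(\xi)=\frac{\sigma}{(|\al|N)^{1/2}}\tanh\frac\xi N\quad(\xi\in\R).
\]
Our functional is $\Phi=\cE-\frac14\cM$, where
\begin{align*}
\cE(f)&=(1+N^{-1})\|f\|^2-\|Hf\|^2=\|Pf\|^2+\langle(V+N^{-1})f,f\rangle,\\
\cM(f)&=\operatorname{Re}\langle wf,Pf\rangle .
\end{align*}
Up to normalization, $\cE$ is the quantity $\cE_2+\nu^{2/5}E_0$ of \cite{LZ}. It does not depend on $\gamma$. Since $V\ge0$ and $|w|\le N^{-1/2}$,
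\begin{equation}\label{eq:equiv}
N^{-1}\|f\|^2\le\cE\le2\|f\|^2,\qquad|\cM|\le N^{-\frac12}\|f\|\,\|Pf\|\le\tfrac12\cE .
\end{equation}

\subsection{Formal deduction}
The following picture explains the choice of $N$ and is not used in the proof. Take $|\al|$ of order one and regard $n$ as a position. As $i[H,n]=P$, the identities \eqref{eq:alg} describe a particle with velocity $P$, pushed outwards by the force $F$, with conserved energy $P^2+V$. The potential $V$ is of size $1/|n|$. So the particle leaves the region $|n|\le N$ with speed at least of order $N^{-1/2}$, within a time of order $N^{3/2}$. Outside that region it is damped at a rate at least $\nu N$. The balance $\nu N=N^{-3/2}$ gives $N=\nu^{-2/5}$ and the rate $\nu^{3/5}$.

\section{Energy estimates}

The dissipation and the gain from transport are measured by
\begin{align*}
\cD&=\|\La^{\frac12}Pf\|^2+\|f\|^2+N^{-1}\|\La^{\frac12}f\|^2,\\
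\cQ&=\gamma\sum_{n\in\Z}\Big(w'(n)|(Pf)_n|^2+w(n)F_n|f_n|^2\Big).
\end{align*}

\begin{proposition}\label{pro:energy}
Under \eqref{eq:gamma} we have $\cQ\ge0$, and solutions of \eqref{eq:f} satisfy
\begin{align}
\frac d{dt}\cE&\le-\nu\cD,\label{eq:E}\\
\frac d{dt}\cM&\ge\cQ-2\nu\cD,\label{eq:M}\\
N^{-\frac32}\cE&\le4\nu\cD+C\cQ.\label{eq:coer}
\end{align}
\end{proposition}

\subsection{Two lemmas}

\begin{lemma}\label{lem:coef}
For every $n\in\Z$,
\[
\frac1{\la_n}\le V_n\le\frac3{\la_n},\qquad nF_n\ge\frac{1-\delta}8\,\frac{n^2}{\la_n^3},
\]
and $F_0=0$. Moreover,
\[
\|[P,\La]\|\le1,\qquad\|i[H,w]-w'P\|\le\tfrac12\sup|w''| .
\]
\end{lemma}

\begin{proof}
We use \eqref{eq:basic} throughout. The bounds on $V$ follow from
\[
\la_n^{-1}\le1-m_nm_{n\pm1}\le\la_n^{-1}+\la_{n\pm1}^{-1},
\]
and the claims on $F$ follow from
\[
m_{n+1}-m_{n-1}=\frac{4n}{\la_{n-1}\la_{n+1}(\la_{n-1}+\la_{n+1})}.
\]
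The only nonzero entries in row $n$ of $[P,\La]$ and of $i[H,w]-w'P$ lie in the columns $n\pm1$. Their moduli are at most $\frac12|\la_{n\pm1}-\la_n|\le\frac12$ for the first operator, and at most
\[
\tfrac12|w(n\pm1)-w(n)\mp w'(n)|\le\tfrac14\sup|w''|
\]
for the second. This gives the two norm bounds.
\end{proof}

The force $F$ vanishes at $n=0$. A Poincar\'e inequality makes up for this.

\begin{lemma}\label{lem:poin}
For every $N\ge1$ and $f\in\ell^2$,
\[
\sum_{\la_n\le N}\frac{|f_n|^2}{\la_n}\le C|\al|^{\frac12}\sum_{|n|\le6N}\Big(|(Pf)_n|^2+\frac{n^2}{\la_n^3}|f_n|^2\Big).
\]
\end{lemma}

\begin{proof}
We may assume $|\al|\le N$, since otherwise the left side is zero. Let $L=\lceil|\al|^{3/4}\rceil$, so that $3L\le6|\al|\le6N$. If $|n|\ge L$, then $\al^2\le|\al|^{1/2}n^2$, and therefore
\begin{equation}\label{eq:outer}
\frac1{\la_n}\le2|\al|^{\frac12}\frac{n^2}{\la_n^3}.
\end{equation}
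It remains to treat $|n|<L$. The sequence $h_k=m_k^{1/2}f_k$ satisfies $|h_{k+1}-h_{k-1}|=2m_k^{-1/2}|(Pf)_k|$. Telescoping over $k=n+1,n+3,\dots,n+2L-1$ and applying Cauchy--Schwarz, we get
\[
|f_n|^2\le C|f_{n+2L}|^2+CL\sum_{|k|\le3L}|(Pf)_k|^2 .
\]
Divide by $\la_n$, note that $\la_n\ge|\al|\ge\frac17\la_{n+2L}$, and sum over $|n|<L$:
\[
\sum_{|n|<L}\frac{|f_n|^2}{\la_n}\le C\sum_{L<k<3L}\frac{|f_k|^2}{\la_k}+C\frac{L^2}{|\al|}\sum_{|k|\le3L}|(Pf)_k|^2 .
\]
Now use \eqref{eq:outer} in the first sum on the right and $L^2\le4|\al|^{3/2}$ in the second.
\end{proof}

\subsection{Proof of the energy estimates}

\begin{proof}[Proof of Proposition \ref{pro:energy}]
Apply \eqref{eq:A} to $A=P^2+V+N^{-1}$, which commutes with $H$ by \eqref{eq:alg}. Since $V_n\la_n\ge1$ and $\|[P,\La]\|\le1$,
\begin{align*}
\frac d{dt}\cE&=-2\nu\Big(\|\La^{\frac12}Pf\|^2+\langle(V+N^{-1})\La f,f\rangle+\operatorname{Re}\langle Pf,[P,\La]f\rangle\Big)\\
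&\le-2\nu\cD+2\nu\|Pf\|\,\|f\|\le-\nu\cD .
\end{align*}
This is \eqref{eq:E}.

Next take $A=\frac12(wP+Pw)$, so that $\langle Af,f\rangle=\cM$. By \eqref{eq:alg},
\begin{align*}
\gamma\langle i[H,A]f,f\rangle&=\gamma\operatorname{Re}\langle i[H,w]f,Pf\rangle+\gamma\langle wFf,f\rangle\\
&=\cQ+\gamma\operatorname{Re}\langle(i[H,w]-w'P)f,Pf\rangle .
\end{align*}
By Lemma \ref{lem:coef} and $|\tanh''|\le1$, the last term has modulus at most
\begin{equation}\label{eq:err}
|\al|^{\frac12}N^{-\frac52}\|f\|\,\|Pf\| .
\end{equation}
As $N^{-5/2}=\nu$ and $|\al|\le\la_n$, this is at most $\nu\|f\|\,\|\La^{1/2}Pf\|\le\nu\cD$. For the dissipative term in \eqref{eq:A}, the bound $|w|\le N^{-1/2}\le1$ gives
\begin{equation}\label{eq:visc}
\begin{aligned}
2\operatorname{Re}\langle Af,\La f\rangle&=2\operatorname{Re}\langle w\La^{\frac12}f,\La^{\frac12}Pf\rangle+\operatorname{Re}\langle wf,[P,\La]f\rangle\\
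&\le2N^{-\frac12}\|\La^{\frac12}f\|\,\|\La^{\frac12}Pf\|+\|f\|^2\le\cD .
\end{aligned}
\end{equation}
This proves \eqref{eq:M}.

Finally, $\gamma w'>0$, while $\gamma w(n)$ and $F_n$ both have the sign of $n$. So every term of $\cQ$ is nonnegative. For $|\xi|\le6N$ we have $\gamma w'(\xi)\ge c|\al|^{1/2}N^{-3/2}$, and hence $|\gamma w(\xi)|\ge c|\al|^{1/2}N^{-3/2}|\xi|$. Lemma \ref{lem:coef} yields
\[
\cQ\ge c|\al|^{\frac12}N^{-\frac32}\sum_{|n|\le6N}\Big(|(Pf)_n|^2+\frac{n^2}{\la_n^3}|f_n|^2\Big).
\]
Using $V_n\le3/\la_n$ and then Lemma \ref{lem:poin}, we obtain
\begin{equation}\label{eq:split}
\begin{aligned}
\cE&\le\sum_{\la_n\le N}\Big(|(Pf)_n|^2+\frac4{\la_n}|f_n|^2\Big)+\sum_{\la_n>N}\Big(|(Pf)_n|^2+\frac4N|f_n|^2\Big)\\
&\le CN^{\frac32}\cQ+4N^{-1}\cD .
\end{aligned}
\end{equation}
Multiplying by $N^{-3/2}$ gives \eqref{eq:coer}.
\end{proof}

\section{Enhanced dissipation}

We first obtain decay of $\cE$.

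\begin{lemma}\label{lem:decay}
Under \eqref{eq:gamma}, every solution of \eqref{eq:f} satisfies
\[
\cE(f(T))\le2e^{-c\nu^{3/5}T}\cE(f(0)).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:equiv}, $\frac78\cE\le\Phi\le\frac98\cE$. By Proposition \ref{pro:energy},
\[
\frac d{dt}\Phi\le-\tfrac12\nu\cD-\tfrac14\cQ\le-cN^{-\frac32}\Phi=-c\nu^{\frac35}\Phi .
\]
Integrate over $[0,T]$.
\end{proof}

Converting this to an $\ell^2$ bound by \eqref{eq:equiv} alone would cost a factor $N$. The next lemma avoids the loss.

\begin{lemma}\label{lem:dual}
Let $U$ be a bounded operator on $\ell^2$ and let $q>0$. If $\cE(Uf)\le q\,\cE(f)$ and $\cE(U^*f)\le q\,\cE(f)$ for all $f$, then $\|U\|^2\le q$.
\end{lemma}

\begin{proof}
For $k\ge1$ we have $\cE((U^*U)^kf)\le q^{2k}\cE(f)$. Since $U^*U$ is self-adjoint, \eqref{eq:equiv} gives
\[
\|U\|^{2k}=\|(U^*U)^k\|\le(2N)^{\frac12}q^k .
\]
Take $k$-th roots and let $k\to\infty$.
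\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cri}]
Fix $0\le T\le\nu^{-1}$, and let $U:f(0)\mapsto f(T)$ be the solution operator of \eqref{eq:f} with $\gamma(t)=\al e^{-\nu t}$. If $g$ solves \eqref{eq:f} with the coefficient $-\gamma(T-t)$ in place of $\gamma(t)$, then $\langle f(t),g(T-t)\rangle$ is constant in $t$. Thus $U^*$ is the map $g(0)\mapsto g(T)$.

Both coefficients satisfy \eqref{eq:gamma}, and $\cE$ is the same for both. So Lemma \ref{lem:decay} applies to $U$ and to $U^*$, and Lemma \ref{lem:dual} gives $\|U\|^2\le2e^{-c\nu^{3/5}T}$. As $1-\delta\le m_n\le1$, this means that
\[
\sum_n|\tilde\theta(T,\al,n)|^2\le\frac2{1-\delta}\,e^{-c\nu^{3/5}T}\sum_n|\tilde\theta(0,\al,n)|^2,
\]
with $c$ independent of $\al$. Summing over $\al\ne0$ and using Parseval's identity completes the proof.
\end{proof}

\section{Sub-critical and super-critical QG equations}

Now let $0<s\le1$ and $N=\nu^{-2/(3+4s)}$, so that
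\[
\nu N^{2s}=N^{-\frac32}=\nu^{\frac3{3+4s}} .
\]
With this $N$, define $w,\cE,\cM,\Phi$ and $\cQ$ as before, and replace $\cD$ by
\[
\cD_s=\|\La^sPf\|^2+\|\La^{s-\frac12}f\|^2+N^{-1}\|\La^sf\|^2 .
\]

\begin{proof}[Proof of Theorem \ref{thm:gen}]
By \eqref{eq:basic} and the mean value theorem, $|\la_{n\pm1}^{2s}-\la_n^{2s}|\le C(\la_n\la_{n\pm1})^{s-1/2}$. Hence
\begin{equation}\label{eq:comm}
|\langle g,[P,\La^{2s}]f\rangle|\le C\|\La^{s-\frac12}g\|\,\|\La^{s-\frac12}f\| .
\end{equation}
We repeat the three steps of Proposition \ref{pro:energy}, using \eqref{eq:comm} in place of $\|[P,\La]\|\le1$. The first step gives
\[
\frac d{dt}\cE\le-2\nu\cD_s+C\nu\|\La^{s-\frac12}Pf\|\,\|\La^{s-\frac12}f\|\le-\nu\cD_s+C\nu\|Pf\|^2 .
\]
Here we used Young's inequality and the bound $K\la^{2s-1}\le\la^{2s}+K^2$, valid for $K>0$ and $\la\ge1$.

In the second step, \eqref{eq:visc} becomes
\[
2\operatorname{Re}\langle Af,\La^{2s}f\rangle\le2N^{-\frac12}\|\La^sf\|\,\|\La^sPf\|+CN^{-\frac12}\|\La^{s-\frac12}f\|^2,
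\]
which is at most $\cD_s$ if $\nu$ is small. By \eqref{eq:equiv}, the error \eqref{eq:err} is at most $|\al|^{1/2}N^{-2}\cE$. Therefore
\[
\frac d{dt}\cM\ge\cQ-\nu\cD_s-|\al|^{\frac12}N^{-2}\cE .
\]
In the third step, the sum over $\la_n>N$ in \eqref{eq:split} is at most $4N^{-2s}\cD_s$, so that $N^{-3/2}\cE\le4\nu\cD_s+C\cQ$.

Together these estimates give, for some $c_1>0$,
\[
\frac d{dt}\Phi\le-\Big(c_1-CN^{-2s}-(|\al|/N)^{\frac12}\Big)N^{-\frac32}\cE .
\]
Put $\eta=(c_1/4)^2$ and take $\nu_0$ so small that also $CN^{-2s}\le c_1/4$. If $|\al|\le\eta N$, then $\frac d{dt}\Phi\le-cN^{-3/2}\Phi$, and the argument of Section 4 gives $\|U\|^2\le2e^{-cN^{-3/2}T}$. If $|\al|>\eta N$, the same bound follows directly from
\[
\frac d{dt}\|f\|^2=-2\nu\|\La^sf\|^2\le-2\eta^{2s}N^{-\frac32}\|f\|^2 .
\]
Summing over $\al\neq0$ as before proves the theorem.
\end{proof}

\end{document}
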